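\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\begin{document}

\title{Ghost-free double coupling of a scalar field in massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, at the fully nonlinear level, when a Galileon scalar field on a composite vielbein is free of the Boulware-Deser ghost. Among analytic theories with a Minkowski vacuum, this happens if and only if the scalar Lagrangian is of $k$-essence form and the graviton potential is the determinant of the same composite vielbein, up to cosmological constants. This theory has so far been regarded as ghostly. We give its primary and secondary constraints in closed form. For every other dRGT potential we construct a nonminimal double coupling of Dirac-Born-Infeld type that also keeps both constraints.
\end{abstract}

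\maketitle

\section{Introduction}

Attempts to explain cosmic acceleration by modifying general relativity (see \cite{Clifton} for a review) have singled out two classes of theories. One is the Horndeski theory, or generalized Galileon \cite{Horndeski,DGSZ,KYY}, whose field equations are of second order. The other is the massive gravity of de Rham, Gabadadze and Tolley (dRGT) \cite{dRGT}, in which a primary and a secondary constraint \cite{HR1,HR2} remove the Boulware-Deser (BD) ghost \cite{BD}.

Massive gravity has two metrics, and one may ask whether a field can couple to both. Giving it a kinetic term on each generally brings the ghost back \cite{YDT,dRHR1}. The composite metric of \cite{dRHR1} pushes the ghost beyond the decoupling limit but does not remove it \cite{dRHR2}. Gao and Yoshida \cite{GY} placed the Horndeski Lagrangians on composite metrics and studied linear perturbations of a flat Friedmann-Robertson-Walker (FRW) background. They found two scalar modes for $k$-essence and generically three for the higher terms, and they asked whether some double coupling avoids the ghost. Heisenberg confirmed the extra mode in minisuperspace for a subclass of couplings \cite{Heisenberg}. On FRW backgrounds it is absent if the second metric is dynamical but has no Einstein-Hilbert term \cite{Heisenberg,GH}. In that case, however, the composite metric can itself serve as the second independent metric.

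An inequivalent theory results if matter couples to a sum of vielbeins \cite{NM} and all their components are varied. Hinterbichler and Rosen showed that the Hamiltonian is then linear in the lapse and shift \cite{HiR}. De Rham and Tolley pointed out that the Lorentz rotations must still be eliminated. They found that this spoils the linearity, and concluded that the ghost is always present in more than two dimensions \cite{dRT} (see also \cite{Matas}). Two remedies have been proposed. One fixes the rotations by hand, which breaks Lorentz invariance \cite{DGHM}. The other, due to L\"uben and Schmidt-May \cite{LSM}, is the closest to the present work. They integrate out an auxiliary third metric and obtain the composite vielbein coupling with a special potential, followed by an infinite series of corrections. The corrections were taken to be what removes the ghost. The standard view is still that each matter field can couple to only one metric \cite{HFH}.

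In this paper we show that the no-go statement has an exception. With the special potential of \cite{LSM}, the composite vielbein coupling is ghost free \emph{without any corrections}. The reason is that the equation for the Lorentz fields can be inverted. It then becomes a symmetry condition weighted by the inverse stress tensor, and the spatial part of this condition contains neither the lapse nor the shift. We also prove that there is no other exception among analytic Horndeski theories on one composite vielbein. Finally, by giving up minimal coupling, we construct a ghost-free double coupling for every dRGT potential. These theories are Lorentz invariant, and the proofs of their constraints involve no expansion in the fields.

Section~\ref{sec:model} defines the model. Sections~\ref{sec:eom} and \ref{sec:con} derive the field equations and constraints of the exceptional theory, and Sec.~\ref{sec:nogo} excludes the other cases. General potentials are treated in Sec.~\ref{sec:dbi}, and Sec.~\ref{sec:end} concludes. We use signature $(-+++)$ and $M_{\rm Pl}=1$.

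\section{Galileon coupled to a composite vielbein}\label{sec:model}

Let $e^a_\mu$ be the physical vielbein, and let $f^a_\mu=\partial_\mu\phi^a=\delta^a_\mu$ be the flat fiducial vielbein in unitary gauge. In matrix products, Lorentz indices are contracted with $\eta_{ab}$, so that $g=e^{\rm T}e$. The composite vielbein and its metric are
\begin{equation}
v=\alpha e+\beta f,\qquad \hat g=v^{\rm T}v,\qquad \alpha\beta\neq0,\qquad \alpha+\beta=1,
\end{equation}
where the last condition is a normalization. All sixteen components of $e$ are varied in the action
\begin{equation}
S=\int d^4x\Big[\tfrac12\det e\,R[g]+\mathcal L^{\rm dRGT}+\det v\,\mathcal L^{\rm H}\Big].\label{S}
\end{equation}
Writing $\sigma_n$ for the elementary symmetric polynomials, we take
\begin{align}
\mathcal L^{\rm dRGT}&=m^2\det e\,\big[\sigma_2(\mathcal K)+3\alpha_3\sigma_3(\mathcal K)+12\alpha_4\sigma_4(\mathcal K)\big],\qquad \mathcal K=1-e^{-1}f,\\
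\mathcal L^{\rm H}&=G^{(0)}+G^{(1)}\sigma_1(\Pi)+G^{(2)}R[\hat g]+2G^{(2)}_{,X}\sigma_2(\Pi)+G^{(3)}G^{\mu\nu}[\hat g]\Pi_{\mu\nu}-G^{(3)}_{,X}\sigma_3(\Pi).
\end{align}
Here $\Pi_{\mu\nu}=\hat\nabla_\mu\hat\nabla_\nu\varphi$, with indices raised by $\hat g$, and the $G^{(i)}$ depend on $\varphi$ and $X=-\frac12\hat g^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi$. If one imposes by hand that $e^{\rm T}f$ is symmetric, one obtains the metric formulation. This is the model of \cite{GY} with its four composite metrics taken equal.

Define $\mathcal U_n$ by $\det(e+sf)=\sum_ns^n\mathcal U_n$. Then $\mathcal L^{\rm dRGT}=-\sum_{n=0}^4c_n\mathcal U_n$, where $c_0$ and $c_4$ are cosmological constants and
\begin{equation}
c_1=3m^2(1+3\alpha_3+4\alpha_4),\qquad c_2=-m^2(1+6\alpha_3+12\alpha_4),\qquad c_3=3m^2(\alpha_3+4\alpha_4).\label{cn}
\end{equation}
Note that $c_1+2c_2+c_3=m^2$.

We make two assumptions.
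\begin{itemize}
\item[(i)] The $G^{(i)}$ are real analytic near $(X,\varphi)=(0,\varphi_0)$, where $G^{(0)}=G^{(0)}_{,\varphi}=0$, and $m^2>0$. Thus $e=f$, $\varphi=\varphi_0$ is a Minkowski vacuum.
\item[(ii)] The scalar has a kinetic term. Precisely, if $\mathcal L^{\rm H}$ equals $G^{(0)}+{\rm const}\times R[\hat g]$ up to a total derivative, then $G^{(0)}_{,X}(0,\varphi_0)\neq0$.
\end{itemize}
Auxiliary fields are always taken on the branch connected to this vacuum. As usual, we say that the BD ghost is present if the lapse fails to be a Lagrange multiplier after the other auxiliary fields are eliminated. We call a theory ghost free if it has both the Hamiltonian constraint and a secondary constraint.

\subsection{ADM variables}

We trade $e$ for the ADM variables $N,N^i,h_{ij}$ of $g$ and a Lorentz matrix $\Lambda$:
\begin{equation}
e^a_i=\Lambda^a{}_j(h^{1/2})_{ji},\qquad n^a=\Lambda^a{}_0,\qquad e^a_0=Nn^a+N^ie^a_i .
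\end{equation}
Similarly, let $\hat h_{ij}=v^a_iv_{ja}$, let $\hat n^a$ be the future unit normal to the $v^a_i$, and write $v^a_0=\hat N\hat n^a+\hat N^iv^a_i$. Then
\begin{equation}
\det v=\hat N\sqrt{\hat h},\qquad v^0_a=-\frac{\hat n_a}{\hat N},\qquad v^i_a=\hat h^{ij}v_{ja}+\frac{\hat N^i}{\hat N}\hat n_a.\label{vinv}
\end{equation}
The quantities $v^a_i$, $\hat h_{ij}$ and $\hat n^a$ depend only on $h_{ij}$ and $\Lambda$. A dot denotes $\partial_t$.

\section{Equations of motion}\label{sec:eom}

In this section and the next we take
\begin{equation}
\mathcal L^{\rm H}=G^{(0)}(X,\varphi),\qquad \alpha_3=-\frac{1+\beta}{3},\qquad \alpha_4=\frac{1+\beta+\beta^2}{12}.\label{tune}
\end{equation}
By (\ref{cn}), the last two conditions are equivalent to $\beta c_1=\alpha c_2$ and $\beta c_2=\alpha c_3$. Expanding $\det v=\det e\,\det(1-\beta\mathcal K)$ and $\det f=\det e\,\det(1-\mathcal K)$, one finds
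\begin{equation}
\mathcal L^{\rm dRGT}=-\kappa\,(\det v-\alpha\det e-\beta\det f),\qquad \kappa\equiv\frac{m^2}{\alpha\beta}.
\end{equation}
Up to a constant, the action is therefore
\begin{equation}
S=\int d^4x\Big[\det e\,\big(\tfrac12R[g]+\alpha\kappa\big)+\det v\,P(X,\varphi)\Big],\qquad P\equiv G^{(0)}-\kappa.\label{S0}
\end{equation}

The stress tensor of the last term, which includes the graviton potential, is
\begin{equation}
T^{ab}=P\eta^{ab}+P_{,X}\psi^a\psi^b,\qquad \psi_a\equiv v^\mu_a\partial_\mu\varphi .
\end{equation}
Its eigenvalues are $P$ (three times) and $P-2XP_{,X}$. In the vacuum $T^{ab}=-\kappa\eta^{ab}$, and we work in the region where $T$ is invertible. With $\mathcal T^\mu{}_a\equiv\det v\,v^\mu_bT^b{}_a$, the equation for $e$ is
\begin{equation}
\mathcal E^\mu{}_a\equiv\frac{\delta S}{\delta e^a_\mu}=-\det e\,\big(G^{\mu\nu}[g]-\alpha\kappa g^{\mu\nu}\big)e_{\nu a}+\alpha\,\mathcal T^\mu{}_a=0.
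\end{equation}

The antisymmetric part of $\mathcal E^\mu{}_ae^{\nu a}$ gives the six equations for $\Lambda$. They state that $v^{-1}Te^{-\rm T}$ is symmetric. An invertible matrix is symmetric exactly when its inverse is, so equivalently $e^{\rm T}T^{-1}v$ is symmetric. Since $e^{\rm T}T^{-1}e$ is always symmetric and $\beta\neq0$, the equations for $\Lambda$ are equivalent to
\begin{equation}
\Omega_{\mu\nu}\equiv(T^{-1})_{ab}\big(e^a_\mu f^b_\nu-e^a_\nu f^b_\mu\big)=0.\label{Omega}
\end{equation}
Without matter, where $T\propto\eta$, this inversion was used in \cite{LSM}, and it underlies the multivielbein theory of \cite{HSM,FH}. Our observation is that it remains useful for arbitrary $T$.

We also need an identity that uses only (\ref{Omega}) and the equation for $\varphi$. When the latter holds, diffeomorphism invariance of $\int\det v\,P$ gives
\begin{equation}
v^a_\nu\,\partial_\mu\mathcal T^\mu{}_a=\mathcal T^\mu{}_a(\partial_\nu v^a_\mu-\partial_\mu v^a_\nu)
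=\alpha\,\mathcal T^\mu{}_a\big(\omega_\mu{}^a{}_be^b_\nu-\omega_\nu{}^a{}_be^b_\mu\big),\label{noether}
\end{equation}
where $\omega$ is the torsion-free spin connection of $e$, and we used $df^a=0$. The last term vanishes because $\mathcal T^{\mu a}e^b_\mu$ is symmetric. The right side is thus $-\alpha e^a_\nu V_a$, with
\begin{equation}
V_a\equiv\omega_{\mu ab}\mathcal T^{\mu b}.
\end{equation}
Let $D_\mu=\partial_\mu+\omega_\mu$. The contracted Bianchi identity gives $D_\mu\mathcal E^\mu{}_a=\alpha(\partial_\mu\mathcal T^\mu{}_a+V_a)$, and so
\begin{equation}
v^a_\nu\,D_\mu\mathcal E^\mu{}_a=\alpha\beta f^a_\nu V_a.\label{bianchi}
\end{equation}
Every solution therefore obeys $V_a=0$. This generalizes the vector constraint of \cite{DMZ}.

\section{Constraints}\label{sec:con}

\subsection{Primary constraint}

Let $\pi^{ij}$ and $p$ be the momenta of $h_{ij}$ and $\varphi$. With $\psi_\perp\equiv\hat n^a\psi_a$ we have
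\begin{equation}
p=\sqrt{\hat h}\,P_{,X}\psi_\perp,\qquad X=\tfrac12\big(\psi_\perp^2-\hat h^{ij}\partial_i\varphi\partial_j\varphi\big),\qquad \psi_a=-\psi_\perp\hat n_a+\hat h^{ij}v_{ia}\partial_j\varphi .
\end{equation}
The first relation can be solved for $\psi_\perp$ when $P_{,X}+\psi_\perp^2P_{,XX}\neq0$. Then \emph{$T^{ab}$ is a function of $h_{ij}$, $\Lambda$, $\varphi$, $\partial_i\varphi$ and $p$, and does not depend on $N$ or $N^i$.} The same holds for the four-momentum density
\begin{equation}
\mathcal P_a\equiv-\mathcal T^0{}_a=\sqrt{\hat h}\,T_{ab}\hat n^b .
\end{equation}
The Hamiltonian density of the term $\det v\,P$ is $v^a_0\mathcal P_a$. The total density is therefore linear in the lapse and shift, as noted in \cite{HiR}:
\begin{equation}
\mathcal H=NC+N^iC_i+\beta\mathcal P_0,
\end{equation}
with
\begin{align}
C&=\frac{2}{\sqrt h}\Big(\pi^{ij}\pi_{ij}-\tfrac12\pi^2\Big)-\sqrt h\Big(\tfrac12{}^{(3)}\!R+\alpha\kappa\Big)+\alpha\,n^a\mathcal P_a,\\
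C_i&=-2h_{ij}\nabla_k\pi^{jk}+\alpha\,e^a_i\mathcal P_a .
\end{align}

It remains to eliminate the nine auxiliary fields $N^i$ and $\Lambda$, which is the step at issue in \cite{dRT}. The derivative of $\mathcal H$ with respect to $\Lambda$ at fixed $p$ is minus that of the Lagrangian at fixed $\dot\varphi$. The nine equations are thus
\begin{equation}
C_i=0,\qquad \Omega_{ij}=0,\qquad \Omega_{0i}=0 .
\end{equation}
The first six contain neither $N$ nor $N^i$. Where the Jacobian $\partial(C_i,\Omega_{jk})/\partial\Lambda$ is nonsingular, they determine all six Lorentz fields as functions $\Lambda_*$ of the canonical variables. The last three read
\begin{equation}
(T^{-1})_{ai}\big(Nn^a+N^je^a_j\big)=(T^{-1})_{a0}\,e^a_i .
\end{equation}
They determine $N^j$ unless $T^{a0}$ lies in the span of the $e^a_j$, that is, unless $n_aT^{a0}=0$.

We call a configuration \emph{regular} if the time slices are spacelike for $g$ and $\hat g$, and
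\begin{equation}
\det T\neq0,\qquad P_{,X}+\psi_\perp^2P_{,XX}\neq0,\qquad \det\frac{\partial(C_i,\Omega_{jk})}{\partial\Lambda}\neq0,\qquad n_aT^{a0}\neq0.\label{reg}
\end{equation}
These are open conditions, and we check below that the vacuum satisfies them. In the regular region we may substitute the solutions into the action. The shift drops out because it multiplies $C_i$, and we obtain
\begin{equation}
H=\int d^3x\,\big(N\mathcal C+\beta\mathcal P_0|_{\Lambda_*}\big),\qquad \mathcal C\equiv C|_{\Lambda_*}.\label{Hred}
\end{equation}
This is exactly linear in $N$, so $\mathcal C=0$ is a constraint.

\subsection{Secondary constraint}

From (\ref{vinv}),
\begin{equation}
\mathcal T^{0b}=-\mathcal P^b,\qquad \mathcal T^{ib}=\hat N^i\mathcal P^b+\det v\;T^{bc}v_{jc}\hat h^{ij}.
\end{equation}
Since $\omega_{\mu ab}$ is antisymmetric in $a,b$, the terms proportional to $\mathcal P^b$ drop out of $\mathcal P^aV_a$. Hence $\mathcal P^aV_a=\det v\;\chi$, where
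\begin{equation}
\chi\equiv\mathcal P^a\,\omega_{iab}\,T^{bc}\,v_{jc}\,\hat h^{ij}.\label{chi}
\end{equation}
Only the spatial components $\omega_i$ appear. They are fixed by the Gauss-Weingarten relations
\begin{equation}
\partial_in^a+\omega_i{}^a{}_bn^b=K_i{}^je^a_j,\qquad \partial_ie^a_j+\omega_i{}^a{}_be^b_j={}^{(3)}\Gamma^k_{ij}e^a_k+K_{ij}n^a,
\end{equation}
where $K_{ij}=(2\pi_{ij}-\pi h_{ij})/\sqrt h$. At $\Lambda=\Lambda_*$, therefore, $\chi$ is a function of the canonical variables and their spatial derivatives alone.

To see that $\chi$ is the secondary constraint, evolve with (\ref{Hred}) for an arbitrary prescribed lapse $N(t,\vec x)$. All the Euler-Lagrange equations then hold except the one for $N$, so $\mathcal E^\mu{}_a\delta e^a_\mu=-\mathcal C\,\delta N$. Since $\delta N=-Nn^\mu n_a\delta e^a_\mu$, this means
\begin{equation}
\mathcal E^\mu{}_a=\mathcal C\,Nn^\mu n_a,\qquad Nn^\mu=(1,-N^i).
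\end{equation}
On a slice where $\mathcal C=0$, the identity (\ref{bianchi}) becomes $\dot{\mathcal C}\,n_av^a_\nu=\alpha\beta f^a_\nu V_a$. We contract it with $f^\nu_b\mathcal P^b$. By (\ref{Omega}) the matrix $v^{\rm T}T^{-1}f$ is symmetric, and so is its inverse $f^{-1}Tv^{-\rm T}$. Hence
\begin{equation}
f^\nu_b\mathcal P^b=-\det v\,f^\nu_bT^{bc}v^0_c=-\det v\,v^\nu_cT^{c0},
\end{equation}
and we arrive at
\begin{equation}
\{\mathcal C,H\}=-\frac{\alpha\beta}{n_aT^{a0}}\,\chi\qquad\text{on }\mathcal C=0.\label{Cdot}
\end{equation}
The right side is independent of $N$. Thus $\{\mathcal C(\vec x),\mathcal C(\vec y)\}\approx0$, and preservation of $\mathcal C$ imposes the second constraint $\chi=0$. Preservation of $\chi$ is then a linear equation for $N$ that contains no time derivative of $N$.

\subsection{Degrees of freedom}

We now check (\ref{reg}) in the vacuum. The first, second and fourth conditions follow from $T^{ab}=-\kappa\eta^{ab}$ and assumption (ii). For the third, put $\Lambda=1+\epsilon$ and $h_{ij}=\delta_{ij}+\gamma_{ij}$. To first order $\hat n^a=\delta^a_0+\alpha\epsilon^a{}_0$, and
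\begin{equation}
\Omega_{ij}=\frac{2}{\kappa}\epsilon_{ij},\qquad C_i=-2\partial_j\pi^{ij}-m^2\epsilon_{0i}.
\end{equation}
The Jacobian is therefore nonsingular. To the same order,
\begin{equation}
\mathcal C=-\tfrac12\big(\partial_i\partial_j\gamma_{ij}-\partial^2\gamma_{ii}+m^2\gamma_{ii}\big),\qquad
\frac{\alpha\beta}{\kappa}\chi=m^2\pi^{ii}+2\partial_i\partial_j\pi^{ij}.
\end{equation}
These are the two Fierz-Pauli constraints. Their Poisson bracket is $-\frac32m^4\delta^3(\vec x-\vec y)$, so $\mathcal C$ and $\chi$ are independent.

The two exact constraints reduce the fourteen variables $(h_{ij},\pi^{ij},\varphi,p)$ to twelve. The theory (\ref{tune}) is thus ghost free for every $G^{(0)}$ allowed by our assumptions. Its six degrees of freedom are, in the vacuum, a graviton of mass $m$ and a scalar, which is healthy if $G^{(0)}_{,X}>0$.

The proof used three properties of the matter action: it is generally covariant, it contains no derivatives of $\hat g$, and its $T^{ab}$ is determined by $v^a_i$ and the canonical data. It therefore also covers several minimally coupled scalars and Yang-Mills fields.

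The fiducial metric need not be flat either. Since $T^{ab}$ is symmetric, the first equality in (\ref{noether}) holds with $\partial_\mu$ replaced by the Lorentz covariant derivative of $f$. The rest follows with $\omega\to\omega[e]-\omega[f]$, $\mathcal P_0\to f^a_0\mathcal P_a$ and $T^{a0}\to T^{ab}f^0_b$. If $f$ has its own Einstein-Hilbert term \cite{HR3}, its lapse and shift do not enter $\Lambda_*$, so they impose four more constraints. These, the four diffeomorphisms, $\mathcal C$ and $\chi$ leave $(26-4-4-2)/2=2+5+1$ degrees of freedom.

\section{Other Galileon terms and mass terms}\label{sec:nogo}

We now show that all the conditions in (\ref{tune}) are necessary.

\subsection{Higher Galileon terms}

Take $e={\rm diag}(N,a_1,a_2,a_3)$ and $\varphi$ to depend only on time. This is a consistent truncation, since it is the sector invariant under spatial translations and the three spatial reflections. The vielbein and metric formulations coincide on it. Put
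\begin{equation}
\hat N=\alpha N+\beta,\qquad b_j=\alpha a_j+\beta,\qquad H_j=\frac{\dot b_j}{\hat Nb_j},\qquad u=\frac{\dot\varphi}{\hat N}.
\end{equation}
Apart from the potential, which is linear in $N$ and free of velocities, the Lagrangian is
\begin{equation}
L=-\frac1N\sum_{\rm cyc}\dot a_1\dot a_2a_3+\hat Nb_1b_2b_3\,F,\qquad F=\sum_{k=0}^3\ell_k(u,\varphi)\,\sigma_k(H_1,H_2,H_3).\label{Lhom}
\end{equation}
The coefficients, derived in Appendix~\ref{app:hom}, are
\begin{equation}
\begin{aligned}
\ell_0&=G^{(0)}+uJ_{,\varphi},& \ell_1&=J-uG^{(1)}-2uG^{(2)}_{,\varphi},\\
\ell_2&=-2G^{(2)}+4XG^{(2)}_{,X}-2XG^{(3)}_{,\varphi},\qquad& \ell_3&=u^3G^{(3)}_{,X},
\end{aligned}\label{ell}
\end{equation}
with $X=u^2/2$ and $J=\int_0^uG^{(1)}du$. Each $\ell_k$ is analytic in $u$ and has parity $(-1)^k$.

If the Hessian of $L$ in $(\dot a_j,\dot\varphi,N)$ is nonsingular, these five variables can be expressed through the four momenta and $\partial L/\partial N$. The lapse equation then fixes $N$ and gives no constraint. For the lapse to be a Lagrange multiplier, the Hessian must be singular identically.

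A function $N\mathcal F(\dot q/N)$ has second differential $N^{-1}\mathcal F''[\delta\dot q-\dot q\,\delta N/N]$, where $\mathcal F''[\cdot]$ is the quadratic form of the Hessian of $\mathcal F$. We apply this to both terms of (\ref{Lhom}). As independent variations we use $\delta u$ and
\begin{equation}
\xi_j=\frac{\alpha}{\hat Nb_j}\Big(\delta\dot a_j-\dot a_j\frac{\delta N}{N}\Big),\qquad \zeta=\frac{\beta\,\delta N}{N\hat N},
\end{equation}
which is possible because $\alpha\beta\neq0$. Then $\delta H_j=\xi_j+\zeta H_j$, and
\begin{equation}
\frac{\delta^2L}{\hat Nb_1b_2b_3}=F''[\xi_j+\zeta H_j,\delta u]-\frac{2r}{\alpha^2}\sum_{\rm cyc}\frac{a_3}{b_3}\xi_1\xi_2,\qquad r\equiv\frac{\hat N}{N}.
\end{equation}
The ratio $r$ can be varied at fixed $a_j,H_j,u,\varphi$, and the determinant is a polynomial of degree at most three in $r$. The last quadratic form is nondegenerate in the $\xi_j$. The coefficient of $r^3$ is therefore a nonzero multiple of the $(\zeta,\delta u)$ minor,
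\begin{equation}
\Delta=(2\ell_2\sigma_2+6\ell_3\sigma_3)\sum_{k=0}^3\ell_k''\sigma_k-\big(\ell_1'\sigma_1+2\ell_2'\sigma_2+3\ell_3'\sigma_3\big)^2,
\end{equation}
where a prime on $\ell_k$ means $\partial_u$. For $G^{(1)}$ alone and $H_j=H$ we get $\Delta=-36(HXG^{(1)}_{,X})^2$, which is a factor of the kinetic determinant in \cite{GY}.

The polynomials $\sigma_1,\sigma_2,\sigma_3$ are algebraically independent. The coefficients of $\sigma_1^2$, $\sigma_3^2$, $\sigma_2^2$ and $\sigma_2$ in $\Delta=0$ give
\begin{equation}
\ell_1'=0,\qquad 2\ell_3\ell_3''=3\ell_3'^2,\qquad \ell_2\ell_2''=2\ell_2'^2,\qquad \ell_2\ell_0''=0.\label{four}
\end{equation}
We solve these in four steps.
\begin{enumerate}
\item If $\ell_3$ starts at order $u^n$, with $n\ge3$, the second equation requires $2n(n-1)=3n^2$, which is impossible. Hence $G^{(3)}=G^{(3)}(\varphi)$. By the Ricci identity and integration by parts, this term can be absorbed into $G^{(0)}$, $G^{(1)}$ and $G^{(2)}$, which change by polynomials in $X$. We may thus set $G^{(3)}=0$.
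\item The third equation says that $(1/\ell_2)''=0$ wherever $\ell_2\neq0$. Since $\ell_2$ is even and analytic, it is independent of $u$. Comparing Taylor coefficients in (\ref{ell}) gives $G^{(2)}=G^{(2)}(\varphi)$.
\item The first equation now reads $XG^{(1)}_{,X}+G^{(2)}_{,\varphi}=0$. At $X=0$ it shows that $G^{(2)}$ is constant, and then $G^{(1)}=G^{(1)}(\varphi)$. This term can be absorbed into $G^{(0)}$.
\item By assumption (ii), $\ell_0''\neq0$ in the vacuum. The last equation then forces $G^{(2)}=0$.
\end{enumerate}
Thus no choice or combination of the higher Horndeski terms preserves the constraint, in either formulation. The scalar must be $k$-essence.

\subsection{Other mass terms}

Now let $\mathcal L^{\rm H}=G^{(0)}$, with arbitrary $\alpha_3$ and $\alpha_4$. The auxiliary fields enter $\mathcal H$ without derivatives, so we can work at one point. Choose data near the vacuum with
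\begin{equation}
h_{ij}={\rm diag}(a_1^2,a_2^2,a_3^2),\qquad \nabla_j\pi^{ij}=0,\qquad p=0,\qquad \partial_i\varphi=(s_1,s_2,0).
\end{equation}
In the vacuum, the Hessian in $(N^i,\Lambda)$ comes from $m^2\sigma_2(\mathcal K)$ and is nonsingular. Their equations thus have a unique solution nearby. By time reversal and the reflection of $x^3$, this solution has $N^i=0$, and $\Lambda$ is a rotation by an angle $\theta$ in the $12$ plane. For such $\Lambda$,
\begin{equation}
\det(e+sf)=(N+s)(a_3+s)\big[a_1a_2+s(a_1+a_2)\cos\theta+s^2\big].
\end{equation}
Hence $\mathcal H=N\mathcal A(\theta)+\mathcal B(\theta)$, where, up to terms independent of $\theta$,
\begin{equation}
\mathcal A=(a_1+a_2)(c_1a_3+c_2)\cos\theta+\alpha\varrho,\qquad \mathcal B=(a_1+a_2)(c_2a_3+c_3)\cos\theta+\beta\varrho,
\end{equation}
and $\varrho=-\sqrt{\hat h}\,G^{(0)}$.

Eliminating $\theta$ through $N\mathcal A_{,\theta}+\mathcal B_{,\theta}=0$ gives
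\begin{equation}
\frac{d^2\mathcal H}{dN^2}=-\frac{\mathcal A_{,\theta}^2}{N\mathcal A_{,\theta\theta}+\mathcal B_{,\theta\theta}}.
\end{equation}
Linearity in $N$ therefore requires $\mathcal A_{,\theta}=\mathcal B_{,\theta}=0$ at the solution. The combination $\beta\mathcal A_{,\theta}-\alpha\mathcal B_{,\theta}$ then gives
\begin{equation}
\big[(\beta c_1-\alpha c_2)a_3+\beta c_2-\alpha c_3\big]\sin\theta=0 .
\end{equation}
Unless (\ref{tune}) holds, the bracket is nonzero for generic $a_3$. Then $\theta=0$, and $\varrho_{,\theta}$ must vanish there. But $\hat h_{12}=\alpha\beta(a_1-a_2)\sin\theta$, while the diagonal entries of $\hat h$ are even in $\theta$, so
\begin{equation}
\varrho_{,\theta}\big|_{\theta=0}=-\alpha\beta\,(a_1-a_2)\,s_1s_2\,\frac{b_3}{b_1b_2}\,G^{(0)}_{,X}.
\end{equation}
This is nonzero for generic data, which is a contradiction.

Together with Sec.~\ref{sec:con}, this proves the classification. \emph{Under assumptions (i) and (ii), the theory (\ref{S}) is ghost free if and only if it satisfies (\ref{tune}), up to total derivatives.}

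There is no conflict with the explicit calculation in \cite{dRT}. It was done in three dimensions with the mass term $\epsilon_{abc}e^a\wedge f^b\wedge f^c$, which is not the determinant of the composite vielbein. Reference \cite{Matas} also identifies a higher-derivative operator that is linear in the matter stress tensor. To that order (\ref{S0}) agrees with the ghost-free theory of \cite{LSM}, so the operator cannot by itself signal an extra mode.

\section{Double coupling for a general mass term}\label{sec:dbi}

For other $\alpha_3$ and $\alpha_4$, minimal coupling to $\hat g$ must be given up. We introduce an auxiliary Lorentz vector $y^a$, set $z=\sqrt{1-y^ay_a}$, and define $\mathcal W_k$ by
\begin{equation}
\det(e+sf)\,\big[(e+sf)^{-1}\big]^\mu_a=\sum_{k=0}^3s^k\,\mathcal W^\mu_{k\,a}.
\end{equation}
Consider the Einstein-Hilbert term plus
\begin{equation}
\mathcal L=\mathcal L^{\rm dRGT}-\sum_{k=0}^3d_k\,y^a\mathcal W^\mu_{k\,a}\Big(\partial_\mu\varphi-\frac{y_bv^b_\mu}{1+z}\Big),\label{LDBI}
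\end{equation}
where the constants $d_k$ obey
\begin{equation}
\alpha d_n+\beta d_{n-1}=c_n,\qquad n=1,2,3.\label{dk}
\end{equation}

About the vacuum, eliminating $y$ gives the kinetic term $-\frac12D(\partial\varphi)^2$, with $D=d_0+3d_1+3d_2+d_3$. We can always arrange $D>0$. Indeed, (\ref{dk}) allows the shift $\delta d_k\propto(-\beta/\alpha)^k$, which changes $D$ by a multiple of $(1-\beta/\alpha)^3$. In the remaining case $\alpha=\beta=\frac12$, (\ref{dk}) gives $D=2m^2$.

In the homogeneous sector the scalar contributes to the Hamiltonian the term
\begin{equation}
(\alpha N+\beta)\Big(\sqrt{\mathcal D^2+p^2}-\mathcal D\Big),\qquad \mathcal D=\sum_{k=0}^3d_k\,\sigma_{3-k}(a_1,a_2,a_3).
\end{equation}
This is a Dirac-Born-Infeld energy multiplied by the composite lapse, so the scalar couples to both metrics. In the limit $\alpha=0$ one recovers the coupling of \cite{GHKPT,AGHST}, in which the scalar enters only through the fiducial metric.

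\subsection{Auxiliary fields}

We restore the St\"uckelberg fields and move the Lorentz fields to the fiducial vielbein, $f^a_\mu=\Lambda^a{}_b\partial_\mu\phi^b$, with $e$ now any fixed vielbein of $g$. Define
\begin{equation}
A^{ab}=\eta^{ab}-\frac{y^ay^b}{1+z},\qquad\text{so that}\qquad Ay=zy .
\end{equation}
Appendix~\ref{app:aux} shows that (\ref{LDBI}) is stationary in $\Lambda$ and $y$ whenever
\begin{equation}
\partial_\mu\varphi=\frac{y_av^a_\mu}{z},\qquad (A^{-1})_{ab}\big(e^a_\mu f^b_\nu-e^a_\nu f^b_\mu\big)=0.\label{aux}
\end{equation}
By the implicit function theorem, these ten equations have a unique solution for $(\Lambda,y)$ near the vacuum. The stationary point is also unique there, since $m^2$ and $D$ are nonzero. Hence (\ref{aux}) is equivalent to the auxiliary field equations. Eliminating $(\Lambda,y)$ leaves a first-order Lagrangian $\mathcal L(g,\partial\Phi)$ for the five scalars $\Phi^I=(\phi^a,\varphi)$.

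\subsection{Constraints}

For any covector $k_\mu$, put $k_a=e^\mu_ak_\mu$ and consider the change of gradients
\begin{equation}
f^a_\mu\to f^a_\mu+\lambda\,k_\mu A^{ab}k_b,\qquad \partial_\mu\varphi\to\partial_\mu\varphi+\lambda\beta\,k_\mu\,y^bk_b .
\end{equation}
It has the form $\partial_\mu\Phi^I\to\partial_\mu\Phi^I+\lambda k_\mu w^I(k)$. It preserves (\ref{aux}), so it leaves $\Lambda$ and $y$ unchanged.

By stationarity, the momenta $k_\mu\,\partial\mathcal L/\partial(\partial_\mu\Phi^I)$ can be computed at fixed $(\Lambda,y)$. At fixed $(\Lambda,y)$, (\ref{LDBI}) is a linear combination of wedge products of the one-forms $e^a$ and $d\Phi^I$. Each momentum is therefore a sum of wedge products with one factor equal to $k$, and it is unchanged when multiples of $k$ are added to the $d\Phi^I$. It follows that
\begin{equation}
W_{IJ}(k)\,w^J(k)=0\quad\text{for all }k,\qquad W_{IJ}(k)\equiv k_\mu k_\nu\frac{\partial^2\mathcal L}{\partial(\partial_\mu\Phi^I)\,\partial(\partial_\nu\Phi^J)}.\label{null}
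\end{equation}
For $k=dt$, $W$ is the velocity Hessian. In the vacuum it is that of a Maxwell field and a free scalar, and has rank four. By (\ref{null}) the rank stays exactly four in a neighborhood. There is thus one primary constraint $\Psi(p_I,\partial_i\Phi^I,h_{ij})=0$, which we normalize so that $\partial\Psi/\partial p_I=w^I$.

The secondary constraint follows from Lorentz invariance, by the mechanism noted in \cite{CKR}. Differentiating $\Psi=0$ with respect to $\partial_i\Phi^J$ at fixed velocities gives $\partial\Psi/\partial(\partial_i\Phi^J)=-w^I\partial p_I/\partial(\partial_i\Phi^J)$. For smearing functions $\xi_1$ and $\xi_2$, therefore,
\begin{equation}
\{\Psi[\xi_1],\Psi[\xi_2]\}\approx-\frac12\int d^3x\,(\xi_1\partial_i\xi_2-\xi_2\partial_i\xi_1)\;w^Iw^J\frac{\partial W_{IJ}}{\partial k_i}\bigg|_{k=dt}.
\end{equation}
Differentiating (\ref{null}) with respect to $k_i$ and contracting with $w^I$ shows that the integrand vanishes. The condition $\dot\Psi=0$ thus does not involve the multiplier of $\Psi$.

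Nor does it fix the lapse or shift. It is the contraction of the scalar field equations with $w^I$, and by (\ref{null}) the components $n^\mu n^\nu\nabla_\mu\nabla_\nu\Phi^J$ drop out of this contraction. The other components of $\nabla_\mu\nabla_\nu\Phi^J$ are built from $h_{ij}$, $K_{ij}$, $\Phi^J$, $n^\mu\partial_\mu\Phi^J$ and their spatial derivatives. Hence $\dot\Psi=0$ is a secondary constraint. It is independent of the other constraints, because this is already so in the linearized theory, which is Fierz-Pauli theory with a free scalar.

With the four first-class constraints of general covariance, the number of degrees of freedom is $(12+10-8-2)/2=6$. The theory (\ref{LDBI}) is therefore ghost free for all $\alpha_3$, $\alpha_4$ and $\beta$.

\section{Conclusion}\label{sec:end}

We have shown that a scalar field can couple derivatively to both metrics of Lorentz-invariant massive gravity without the BD ghost. Among analytic Horndeski theories on one composite vielbein, the ghost-free ones are exactly those satisfying (\ref{tune}), and their constraints are given by (\ref{Hred}) and (\ref{chi}). This turns the generic linear result of \cite{GY} into a necessary and sufficient nonlinear condition. It also shows that the corrections of \cite{LSM} are not needed to remove the ghost. For any other dRGT potential, (\ref{LDBI}) provides a ghost-free double coupling.

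Our classification does not cover nonanalytic functions $G^{(i)}$, or different composite metrics for different Horndeski terms. We have not found a ghost-free double coupling with second derivatives of $\varphi$, and Sec.~\ref{sec:nogo} excludes one only within the class (\ref{S}). The absence of the BD ghost also does not guarantee that a given background is stable. In particular, on a flat FRW background with a flat fiducial metric, (\ref{chi}) is proportional to $\dot a\,P\,(2XP_{,X}-P)$. Expanding solutions of (\ref{S0}) of this type have $\det T=0$ and lie outside the regular region. For cosmology it would therefore be natural to study a curved or dynamical fiducial metric, or the theory (\ref{LDBI}).

\appendix

\section{Coefficients in Eq.~(\ref{Lhom})}\label{app:hom}

Let $\partial_\tau=\hat N^{-1}\partial_t$, $\mathcal V=b_1b_2b_3$ and $\sigma_k=\sigma_k(H_1,H_2,H_3)$, so that $\partial_\tau\mathcal V=\mathcal V\sigma_1$. The eigenvalues of $\Pi$ are $-\partial_\tau u$ and $-uH_j$, and
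\begin{equation}
\mathcal V R[\hat g]=2\partial_\tau(\mathcal V\sigma_1)-2\mathcal V\sigma_2,\qquad \mathcal V\,G^{\mu\nu}[\hat g]\Pi_{\mu\nu}=\partial_\tau(u\mathcal V\sigma_2).
\end{equation}
We integrate by parts with the measure $\mathcal V d\tau$, using $G^{(1)}\partial_\tau u=\partial_\tau J-uJ_{,\varphi}$ and $\partial_\tau G^{(i)}=uG^{(i)}_{,X}\partial_\tau u+uG^{(i)}_{,\varphi}$. All terms with $\partial_\tau u$ cancel, and the three higher Lagrangians become
\begin{align}
G^{(1)}:&\quad uJ_{,\varphi}+(J-uG^{(1)})\sigma_1,\\
G^{(2)}:&\quad -2uG^{(2)}_{,\varphi}\sigma_1-2\big(G^{(2)}-u^2G^{(2)}_{,X}\big)\sigma_2,\\
G^{(3)}:&\quad -u^2G^{(3)}_{,\varphi}\sigma_2+u^3G^{(3)}_{,X}\sigma_3 .
\end{align}
Adding these to $G^{(0)}$ gives (\ref{ell}).

\section{Derivation of Eq.~(\ref{aux})}\label{app:aux}

Put $E=e+sf$ and $q=1/(1+z)$, and consider
\begin{equation}
\mathcal L_s=\det E\,\Big[\alpha+\frac\beta s+\big(\partial\varphi^{\rm T}-q\,y^{\rm T}v\big)E^{-1}y\Big].
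\end{equation}
For $0\le k\le3$, its coefficient of $s^k$ is $\alpha\,\mathcal U_k+\beta\,\mathcal U_{k+1}+y^a\mathcal W^\mu_{k\,a}(\partial_\mu\varphi-q\,y_bv^b_\mu)$. By (\ref{dk}), the Lagrangian (\ref{LDBI}) is a linear combination of these coefficients and of $\mathcal U_0$ and $\mathcal U_4$, which do not depend on $(\Lambda,y)$. It is enough to show that (\ref{aux}) makes $\mathcal L_s$ stationary for all small $s\neq0$.

By (\ref{aux}), $E^{\rm T}A^{-1}f$ is symmetric. Hence $fE^{-1}=A\Sigma$ with $\Sigma$ symmetric. Since $v=\alpha E+(\beta-\alpha s)f$, we have
\begin{equation}
vE^{-1}=AZ,\qquad Z\equiv\alpha A^{-1}+(\beta-\alpha s)\Sigma=Z^{\rm T},\qquad \partial\varphi^{\rm T}E^{-1}=y^{\rm T}Z .
\end{equation}
We write $y^2=y^{\rm T}y$ and $Y=y^{\rm T}Zy$, and use $qy^2=1-z$, $1-qz=q$ and $q'\equiv dq/d(y^2)=q^2/(2z)$.

The derivative of $\mathcal L_s/\det E$ with respect to $y$ is
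\begin{equation}
Zy-q(AZ+ZA)y-2q'(y^{\rm T}AZy)\,y=\big[1-q(1+z)\big]Zy+(q^2-2zq')\,Y\,y=0 .
\end{equation}

Under $\delta f=\epsilon f$, with $\epsilon$ antisymmetric, we have $\delta E\,E^{-1}=s\,\epsilon A\Sigma$ and $\delta v\,E^{-1}=\beta\,\epsilon A\Sigma$. Using $(\partial\varphi^{\rm T}-qy^{\rm T}v)E^{-1}=q\,y^{\rm T}Z$, we find
\begin{equation}
\frac{\delta\mathcal L_s}{\det E}=(s\alpha+\beta+sqY)\,{\rm tr}(\epsilon A\Sigma)-sq\,y^{\rm T}Z\epsilon A\Sigma y-\beta q\,y^{\rm T}\epsilon A\Sigma y .\label{dLs}
\end{equation}
With $j=y^{\rm T}\epsilon\Sigma y$ and $A=1-qyy^{\rm T}$, the antisymmetry of $\epsilon$ gives
\begin{equation}
{\rm tr}(\epsilon A\Sigma)=qj,\qquad y^{\rm T}\epsilon A\Sigma y=j,\qquad
y^{\rm T}Z\epsilon A\Sigma y=\Big[\frac\alpha z+(\beta-\alpha s)\,q\,y^{\rm T}\Sigma y\Big]j=(\alpha+qY)\,j .
\end{equation}
The three terms in (\ref{dLs}) therefore cancel, and $\mathcal L_s$ is stationary.

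\end{document}
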